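\documentclass[twoside]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\renewcommand{\d}{\delta}
\renewcommand{\k}{\kappa}
\renewcommand{\l}{\lambda}
\newcommand{\s}{\sigma}
\renewcommand{\le}{\leqslant}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\Etw}{E_{\mathrm{tw}}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\rest}{{\restriction}}
\newcommand{\cat}{{}^\frown}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\swapnumbers
\newtheorem*{Thm*}{Theorem}
\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem*{Assumption}{Assumption}
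\newtheorem*{Question}{Question}
\theoremstyle{remark}
\newtheorem{RemarkN}[Thm]{Remark}

\title{The Glimm--Effros and Silver Dichotomies\\ at Uncountable Cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\k$ be uncountable with $\k^{<\k}=\k$. We define a Borel equivalence relation
$\Etw$, strictly between the identity and $E_0$, with the following property. After
adding $\k^+$ Cohen subsets of $\k$, a definable equivalence relation $E$ on $2^\k$ is
either definably reducible to the identity, or else $\Etw$ is continuously reducible to
the power $E^\k$. The proof rests on a $G_0$-dichotomy for colourings by ordinals. We
also show that the Silver dichotomy for Borel equivalence relations at an uncountable
cardinal is equiconsistent with an inaccessible cardinal.
\end{abstract}

\section{Introduction}

We prove that a form of the Glimm--Effros dichotomy can be forced at every uncountable
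$\k=\k^{<\k}$. It needs no large cardinals and covers all definable equivalence
relations on $2^\k$, including the Borel ones and the isomorphism relations of
first-order theories. We also determine the consistency strength of the Silver dichotomy.

For $\k=\omega$ the bottom of the Borel reducibility order is described by two theorems.

\begin{Thm*}[Silver \cite{Sil}]
If a Borel equivalence relation on $2^\omega$ has uncountably many classes, then the
identity is continuously reducible to it.
\end{Thm*}

\begin{Thm*}[Harrington--Kechris--Louveau \cite{HKL}]
If a Borel equivalence relation on $2^\omega$ is not Borel reducible to the identity,
then $E_0$ is continuously reducible to it.
\end{Thm*}

The second is the Glimm--Effros dichotomy. Miller \cite{Mil} showed how to obtain both
from versions of the $G_0$-dichotomy of Kechris, Solecki and Todor\v{c}evi\'c \cite{KST}.

Borel reducibility at uncountable $\k$ was developed in \cite{FHK}, and most results on
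these dichotomies have been negative. Friedman and Hyttinen \cite{FH} refuted the direct
generalization of the Glimm--Effros dichotomy. Kulikov \cite{Kul} embedded $\Po(\k)$,
ordered by inclusion modulo the $\omega$-non-stationary ideal, between the identity and
$E_0$. Casarosa and Schlicht \cite{CS} recently gave counterexamples to the direct
generalization of the $G_0$-dichotomy. The Silver dichotomy fails in $L$ \cite{FHK,FK}.
Friedman \cite{Fri} proved its consistency from $0^\#$, whereas the known lower bound is
an inaccessible cardinal. After the L\'evy collapse of an inaccessible, definable sets
have the perfect set property (Schlicht \cite{Sch}) and satisfy the open dihypergraph
dichotomy (Schlicht and Szir\'aki \cite{SS}), and a definable quotient of $2^\k$ is either
definably well-orderable or has perfectly many elements (Sakai and Tanno \cite{ST}).

Our aim is to find what prevents a classification by subsets of $\k$. After adding $\k^+$
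Cohen subsets of $\k$, there is always an obstruction in the interval between the
identity and $E_0$ studied in \cite{Kul}, and up to $\k$-th powers a single obstruction
$\Etw$ suffices (Theorem~\ref{thm:GE}). For $\k=\omega$ the relation $\Etw$ is
bireducible with $E_0$ and passing to powers does not affect smoothness, so this is a
counterpart of the theorem of Harrington, Kechris and Louveau. It differs from their
statement in two ways: it involves a power, and its invariants are definable but need
not be Borel. Section~\ref{sec:sharp} shows that neither feature can be dropped. The
main step is a $G_0$-dichotomy in which the colours are arbitrary ordinals
(Theorem~\ref{thm:G0}). We also obtain the Silver dichotomy for Borel relations from an
inaccessible cardinal (Theorem~\ref{thm:Silver}), which is optimal.

Several ideas are borrowed. Ordinal colourings, and sets of ordinals as invariants,
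appear for $\k=\omega$ in the work of Hjorth and Kechris \cite{HK} and in Kanovei's
dichotomies for the Solovay model \cite{Kan1,Kan2}. Passing from graphs to equivalence
relations follows Miller's approach. Controlling a quotient forcing by leaving a limit
node outside a condition is due to Schlicht \cite{Sch}. The counting of Borel classes in
the proof of Theorem~\ref{thm:Silver} adapts an idea of Stern \cite{Ste}.

\begin{Assumption}
Throughout, $\k$ is an uncountable cardinal with $\k^{<\k}=\k$. In particular it is regular.
\end{Assumption}

\section{Background on Graphs and Equivalence Relations}

\begin{Def}
The basic open subsets of $2^\k$ are $N_t=\{x\mid t\subset x\}$ for $t\in2^{<\k}$. The
Borel sets are generated from them by complements and unions of size $\k$. We identify
$2\times2^\k$, $(2^\k)^2$ and $(2^\k)^\k=2^{\k\times\k}$ with $2^\k$. A map $f$ is a
\emph{homomorphism} from a binary relation $R$ to $S$ if $xRy$ implies $f(x)Sf(y)$, and a
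\emph{reduction} if the converse holds too. We write $\le_B$ and $\le_c$ for Borel and
continuous reducibility, $\id$ for equality on $2^\k$, and $E_0$ for equality outside a
bounded set. The \emph{power} $E^\k$ relates $\la x_i\ra_{i<\k}$ and $\la y_i\ra_{i<\k}$
if $x_iEy_i$ for all $i$.

A \emph{digraph} is an irreflexive binary relation. A \emph{colouring} of it is an
ordinal-valued function which takes different values at the two ends of every edge. A
set is \emph{independent} if it contains no edge. Paths, cycles and components disregard
the directions of edges unless we say otherwise.
\end{Def}

A set is \emph{meager} if it is a union of $\k$ nowhere dense sets. We use that no $N_t$
is meager and that Borel sets have the property of Baire, see \cite{FHK}.

\begin{Def}
Fix $s_\a\in2^\a$ for $\a<\k$ so that every $t\in2^{<\k}$ is extended by some $s_\a$.
For $\d\le\k$ the digraph $\GG_\d$ on $2^\d$ has the edges
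$$(s_\a\cat0\cat z,\ s_\a\cat1\cat z),\qquad \a<\d,\quad z\in2^{(\a,\d)}.$$
We call $\a$ the \emph{level} of this edge, and put $\GG=\GG_\k$.
\end{Def}

\begin{Lemma}\label{lem:graph}
\begin{enumerate}
\item $\GG_\d$ has no cycles. Connected vertices differ at finitely many places, so
components have size at most $|\d|+\aleph_0$.
\item $x,y\in2^\k$ are connected if and only if $x\rest\a$ and $y\rest\a$ are connected
for all $\a<\k$. If the latter fails at $\a$, it fails at all larger ordinals.
\item $\GG$ has directed paths of every finite length.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) If $\a$ is the largest level in a cycle, then all its vertices agree above $\a$. So
the cycle has only one edge of level $\a$, and coordinate $\a$ changes exactly once along
it, which is impossible. The rest is clear.

(2) Restriction sends an edge to an edge or to a single vertex, so it preserves
connectedness. If all restrictions of $x,y$ are connected, then $x,y$ differ at finitely
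many places, because $\operatorname{cf}\k>\omega$. Take $\a$ above these places and
append the common tail to a path from $x\rest\a$ to $y\rest\a$.

(3) If $u_0,\dots,u_n$ is a directed path in $\GG_\d$, $\d<\k$, and $s_\a=u_n\cat w$, then
$u_0\cat w\cat0,\dots,u_n\cat w\cat0,u_n\cat w\cat1$ is a longer one. Finally append a
common tail.
\end{proof}

\begin{Def}\label{def:twin}
In the space $2\times2^\k$, call $((0,x),(1,x))$ a \emph{twin pair}, and call
$((0,x),(1,y))$ an \emph{edge pair} if $(x,y)\in\GG$. Let $\Etw$ be the equivalence
relation generated by the edge pairs. The points $(i,x)$ and $(j,y)$ are \emph{linked} if
$x$ and $y$ are connected. Equivalently, they are joined by a walk whose steps are twin
pairs and edge pairs.

A \emph{twin relation} is an equivalence relation $F\supseteq\Etw$ on $2\times2^\k$ such
that
\begin{enumerate}
\item[(T1)] $F$ contains no twin pair, and $F$-equivalent points are linked;
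\item[(T2)] if $(i,x)F(j,y)$, then for some $\a<\k$ the points $x,y$ agree on $[\a,\k)$
and $(i,x\rest\a\cat z)\,F\,(j,y\rest\a\cat z)$ for all $z\in2^{[\a,\k)}$.
\end{enumerate}
\end{Def}

For linked points put
$$d\big((i,x),(j,y)\big)=j-i-\sum_{\a<\k}\big(y(\a)-x(\a)\big)\in\mathbb Z.$$
Then $d(u,v)+d(v,w)=d(u,w)$, and $d$ is $0$ on edge pairs and $1$ on twin pairs. It
follows that $\Etw$ is a twin relation. So is, for each prime $p$, the relation
$$vF_pw\iff v,w\text{ are linked and }d(v,w)\equiv0\pmod p .$$

\section{On Good Filters and Their Amalgamation}

Solovay's analysis of definable sets uses that his model is a L\'evy extension of $V[x]$
for every real $x$. This fails for subsets of an uncountable $\k$, see \cite{Sch}. We
therefore single out the generic filters for which it holds.

\begin{Def}
In the ground model $V$, let $\l$ be either $\k^+$ or an inaccessible cardinal above
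$\k$. Let $\LL$ consist of the partial functions $p$ on $[\k,\l)\times\k$ of size $<\k$
with $p(\nu,i)<\nu$, ordered by reverse inclusion. Let $G\subset\LL$ be generic and
$W=V[G]$. If $\l=\k^+$, then $\LL$ is the forcing which adds $\k^+$ Cohen subsets of
$\k$, and we call $W$ the \emph{Cohen model}. Otherwise $W$ is the \emph{L\'evy model}.

A set is \emph{definable} if it is definable in $W$ from elements of $V$ and a subset of
$\k$. It is \emph{$V$-definable} if elements of $V$ suffice. An equivalence relation is
\emph{definably smooth} if it has a definable reduction to $\id$.
\end{Def}

In both cases $\LL$ is ${<}\k$-closed, $\l$-c.c.\ and weakly homogeneous, and $W$
satisfies $\k^{<\k}=\k$ and $\k^+=\l$. Borel and projective sets are definable. If $V=L$,
then ``definable'' means ordinal definable from a subset of $\k$. We take
$\la s_\a\ra_{\a<\k}$ in $V$. For $\k<\nu<\l$ write $\LL=\LL_\nu\times\LL^\nu$, where
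$\LL_\nu$ is the part on $[\k,\nu)\times\k$, and let $G_\nu=G\cap\LL_\nu$.

\begin{Def}
A partial order is \emph{small} if it has size $<\l$, and \emph{closed} if every non-empty
decreasing sequence of length $<\k$ has an infimum. Let $Q\in V$ be small and closed. A
filter $k\subset Q$ in $W$ is \emph{good} if it is generic over $V$ and $W$ is an
$\LL$-generic extension of $V[k]$. For a $Q$-name $\tau$ and a formula $\psi$ with
parameters in $V$, write $q\Vdash^*\psi(\tau)$ if $q$ forces that $\LL$ forces
$\psi(\tau)$.
\end{Def}

\begin{RemarkN}\label{rem:facts}
We need the following standard facts.
\begin{enumerate}
\item \emph{If $Q$ is small and closed, then $Q\times\LL$, $\LL^\nu$ and $\LL$ have
isomorphic Boolean completions.} This holds because $Q\times\Col(\k,\mu)$ is equivalent
to $\Col(\k,\mu)$ when $\k,|Q|\le\mu=\mu^{<\k}$, see \cite[Section~14]{Cum}. We recall
the argument, as $Q$ need not be separative. Fix a name for a surjection from $\k$ onto
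the generic filter. Build a tree of maximal antichains $\{p_s\mid s\in\mu^\a\}$,
$0<\a<\k$, taking infima at limits, such that for $s\in\mu^{\a+1}$ the condition $p_s$
decides the $\a$-th value of the surjection and lies below that value. This tree is dense.
\item By (1), every condition of a small closed $Q$ belongs to a good filter, and each
$G_\nu$ is good. Likewise, if $k$ is good and $W=V[k][H]$ with $H\subset\LL$ generic,
then $k\times H_\nu$ is good.
\item Every subset of $\k$ in $W$ lies in some $V[G_\nu]$. Replacing $V$ by $V[G_\nu]$
changes neither our assumptions nor the class of definable sets. So finitely many given
definable sets may be assumed $V$-definable. We call this \emph{absorbing the parameters}.
\item If $k$ is good, then by homogeneity $W\models\psi(\tau^k)$ if and only if
$q\Vdash^*\psi(\tau)$ for some $q\in k$.
\item $V$ is definable in $W$ from a parameter in $V$ (Laver and Woodin, see
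\cite{Lav}). Hence being good is a $V$-definable property.
\end{enumerate}
\end{RemarkN}

\begin{Def}
A map $\pi\colon Q\to P$ between small closed orders is a \emph{continuous projection} if
it preserves the order and the infima of decreasing sequences of length $<\k$, and for
every $p\le\pi(q)$ there is $q'\le q$ with $\pi(q')\le p$. For a filter $k$, let $\pi(k)$
be the filter generated by its image. A \emph{correspondence over $P$} is a non-empty small
closed order $Q$ together with two continuous projections $\pi_0,\pi_1\colon Q\to P$. All
these objects are taken in $V$.
\end{Def}

\begin{Lemma}\label{lem:proj}
If $\pi\colon Q\to P$ is a continuous projection and $k\subset Q$ is good, then so is
$\pi(k)$.
\end{Lemma}
\begin{proof}
As for any projection, $g=\pi(k)$ is generic over $V$, and $k$ is generic over $V[g]$ for
$Q/g=\{q\mid\pi(q)\in g\}$. A decreasing sequence $\la q_i\ra$ in $Q/g$ of length $<\k$
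lies in $V$. As $P$ is closed, densely many conditions are either below all $\pi(q_i)$ or
incompatible with one of them. Hence $\pi(\inf q_i)=\inf\pi(q_i)\in g$. So $Q/g$ is small
and closed in $V[g]$. Now $W$ is an extension of $V[g]$ by $(Q/g)\times\LL$, and
Remark~\ref{rem:facts}(1) applies in $V[g]$.
\end{proof}

\begin{Lemma}\label{lem:corr}
Let $P=\LL_\nu$ and let $g_0,g_1\subset P$ be good. There are a correspondence $Q$ over
$P$ and a good $k\subset Q$ with $\pi_0(k)=g_0$ and $\pi_1(k)=g_1$.
\end{Lemma}
\begin{proof}
Write $V[G]=V[g_i\times H_i]$ with $g_i\times H_i$ generic for $P\times\LL$. When two
generic filters give the same extension, the two Boolean completions are isomorphic in
$V$ below suitable members of the filters, by a map carrying one filter to the other
\cite{Gri}. Let $j_i$ be such a map from the completion of $\LL$ to that of $P\times\LL$,
and take $b\in G$ below which both $j_0$ and $j_1$ are defined.

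Both orders are separative, and in both the union of a decreasing sequence of length
$<\k$ is its Boolean meet. So below $b$ the three sets $\LL$, $j_0^{-1}[P\times\LL]$ and
$j_1^{-1}[P\times\LL]$ are dense and closed under such meets. The same holds for their
intersection $D$; for density use an $\omega$-sequence visiting each of them infinitely
often. For $q\in D$ let $\pi_i(q)$ be the first coordinate of $j_i(q)$. This map preserves
order and infima. If $j_i(q)=(p,r)$ and $p'\le p$, then any $q'\in D$ below
$j_i^{-1}(p',r)$ satisfies $q'\le q$ and $\pi_i(q')\le p'$.

Since $\l>\k$ is regular and all $\LL_\theta$ are small, there is $\theta<\l$ of
cofinality $\k$ such that $b\in\LL_\theta$ and $\LL_\theta$ is closed under functions
witnessing the density of $D$ and the property just proved. Then $Q=D\cap\LL_\theta$ is a
correspondence, and it is dense in $\LL_\theta$ below $b$. So $k=G\cap Q$ is good.
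Finally $\pi_i(k)\subseteq g_i$, and both filters are generic, so they are equal.
\end{proof}

\begin{Def}
Fix $P=\LL_\nu$. A \emph{labelled forest} is a digraph $T$ of size $<\k$ without cycles,
each of whose edges $e=(e_0,e_1)$ is labelled by a correspondence $Q_e$ over $P$. It is a
\emph{labelled tree} if it is non-empty and connected. The \emph{amalgam} $A(T)$ consists
of the functions $a$ which assign $a(v)\in P$ to each vertex and $a(e)\in Q_e$ to each edge
so that
$$\pi_0(a(e))=a(e_0)\quad\text{and}\quad\pi_1(a(e))=a(e_1).$$
It is ordered coordinatewise.
\end{Def}

The order $A(T)$ is small. By continuity of the projections it is closed, and its infima
are computed coordinatewise.

\begin{Lemma}\label{lem:amalg}
Let $T$ be a labelled tree.
\begin{enumerate}
\item If $T'$ is a subtree, $a\in A(T)$, $b\in A(T')$ and $b\le a\rest T'$, then there is
$c\le a$ with $c\rest T'\le b$.
\item Let $T$ be the union of subtrees $T^0,T^1$ with a single common vertex $v$. If
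$a_i\in A(T^i)$ and $a_0(v)\le a_1(v)$, then there is $c\in A(T)$ with
$c\rest T^i\le a_i$ for $i<2$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Call a tree \emph{flexible} if it satisfies (1) whenever $T'$ is a single vertex. Single
vertices and single edges are flexible.

Suppose first that $T^0$ and $T^1$ in (2) are flexible. Starting from $a_i^0=a_i$, choose
alternately $a_1^{n+1}\le a_1^n$ and $a_0^{n+1}\le a_0^n$ with
$$a_0^{n+1}(v)\le a_1^{n+1}(v)\le a_0^n(v).$$
The two infima agree at $v$, and their union is the required $c$. It follows also that
$T$ is flexible: strengthen the given condition on a side containing the given vertex,
and then apply (2).

Next let $\la T_i\ra_{i\le\d}$, $\d<\k$, be a continuous increasing chain of trees in
which $T_{i+1}$ is obtained by attaching one edge to $T_i$. Assume that $T_i$ is flexible
for all $i<\d$. We claim that (1) holds for $T=T_\d$ and any $T'=T_j$. Starting from
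$b_j=b$, construct $b_i\le a\rest T_i$ in $A(T_i)$, decreasing in each coordinate. At a
successor step apply the case of (2) already proved to $b_i$ and the restriction of $a$ to
the new edge. At a limit take infima. Then $c=b_\d$ proves the claim. If $\d$ is a limit,
every vertex lies in some flexible $T_j$, so the claim shows that $T_\d$ is flexible.

Every labelled tree is reached by such a chain from any of its subtrees. Starting from a
single vertex, induction shows that all labelled trees are flexible. Now (1) and (2) follow
from the two preceding paragraphs.
\end{proof}

\section{Main Results}

We state the three dichotomies and their corollaries first. The proofs are in
Section~\ref{sec:proofs}.

\begin{Thm}\label{thm:GE}
In the Cohen model, every definable equivalence relation $E$ on $2^\k$ satisfies exactly
one of the following:
\begin{enumerate}
\item[(a)] $E$ is definably smooth;
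\item[(b)] $\Etw\le_cE^\k$.
\end{enumerate}
Moreover (b) holds if and only if some twin relation is continuously reducible to $E$
itself. The same is true in the L\'evy model, with (a) replaced by: $E$ is definably
reducible to equality of bounded subsets of $\k^+$.
\end{Thm}

\begin{Thm}\label{thm:Silver}
The L\'evy model satisfies the Silver dichotomy: if a Borel equivalence relation $E$ on
$2^\k$ has more than $\k$ classes, then $\id\le_cE$.
\end{Thm}

Call a binary relation $S$ on $2^\k$ \emph{local} if for every $(x,y)\in S$ there is
$\a<\k$ as follows. If $x,y$ are not connected, then
$N_{x\rest\a}\times N_{y\rest\a}\subseteq S$. If they are connected, then they agree on
$[\a,\k)$ and $(x\rest\a\cat z,y\rest\a\cat z)\in S$ for all $z$.

\begin{Thm}\label{thm:G0}
In both models, every definable digraph $R$ on $2^\k$ satisfies exactly one of the
following:
\begin{enumerate}
\item[(a)] $R$ has a definable colouring by ordinals;
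\item[(b)] there is a continuous homomorphism $\varphi$ from $\GG$ to $R$.
\end{enumerate}
In case (b), given finitely many definable binary relations, $\varphi$ can be chosen so
that their preimages under $\varphi\times\varphi$ are local.
\end{Thm}

\subsection{Corollaries}

\begin{Cor}
In the Cohen model, let $E$ be a definable equivalence relation which is not definably
smooth.
\begin{enumerate}
\item There is a Borel $F\le_cE$ which is not definably smooth and satisfies
$\id<_BF<_BE_0$.
\item If $E^\k\le_BE$, then $\Etw^\k\le_BE$. Thus $\Etw^\k$ is the least such $E$.
\end{enumerate}
\end{Cor}
\begin{proof}
For (1) combine Theorem~\ref{thm:GE} with Lemmas~\ref{lem:between} and~\ref{lem:nocol}
below. For (2) note that $(E^\k)^\k$ is a copy of $E^\k$.
\end{proof}

\begin{Cor}
The following are equiconsistent over ZFC: there is an inaccessible cardinal; CH and the
Silver dichotomy for $2^{\omega_1}$ hold; the Silver dichotomy holds for some uncountable
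$\k=\k^{<\k}$.
\end{Cor}
\begin{proof}
Given an inaccessible, apply Theorem~\ref{thm:Silver} over $L$ with $\k=\omega_1$. The
lower bound is known. Apply the dichotomy to equality on a closed set, with the complement
as one further class. This shows that every closed set of size $>\k$ contains a
continuous injective image of $2^\k$. That perfect set property implies that $\k^+$ is
inaccessible in $L$; see \cite[Section~7]{Luc} and \cite[Section~1]{SS}.
\end{proof}

\subsection{Preparations}

The first two lemmas are theorems of ZFC.

\begin{Lemma}\label{lem:between}
Every twin relation $F$ is Borel and satisfies $\id<_BF<_BE_0$.
\end{Lemma}
\begin{proof}
By (T2), $F$ is a union of $\k$ closed sets. Define $\hat x(\omega\cdot\a+n)=x(\a)$ for
$n<\omega$. If $x\ne y$, then $\hat x$ and $\hat y$ are not connected. So
$x\mapsto(0,\hat x)$ reduces $\id$ to $F$.

On $2\times2^\a$ let $(i,s)\sim(j,t)$ mean that $(i,s\cat z)F(j,t\cat z)$ for all $z$. By
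(T2), $(i,x)F(j,y)$ holds if and only if for all large $\a$ we have $x(\a)=y(\a)$ and
$(i,x\rest\a)\sim(j,y\rest\a)$. Hence
$$(i,x)\mapsto\{(\a,x(\a),[(i,x\rest\a)]_\sim)\mid\a<\k\}$$
continuously reduces $F$ to equality modulo sets of size $<\k$ on the subsets of a fixed
set of size $\k$. This is a copy of $E_0$.

Suppose $U$ reduces $F$ to equality of sets of ordinals. Put
$$c(x)=(\xi,i),\quad\text{where }\xi=\min\big(U(0,x)\mathbin\triangle U(1,x)\big)
\text{ and }\xi\in U(i,x).\eqno(*)$$
This is a colouring of $\GG$ (code pairs by ordinals), since $U(0,x)=U(1,y)$ for each edge
$(x,y)$. If $U$ is a Borel map into $\Po(\k)$, there are at most $\k$ colour classes and
they are Borel. One of them is then co-meager in some $N_{s_\a}$. Changing coordinate $\a$
is a homeomorphism of $N_{s_\a}$, so that class contains an edge, a contradiction. Thus
$F\not\le_B\id$.

Finally suppose that $z\mapsto(i(z),h(z))$ is a Borel reduction of $E_0$ to $F$. For each
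component $K$ of $\GG_\a$, the set $\{z\mid h(z)\rest\a\in K\}$ is Borel and
$E_0$-invariant, hence meager or co-meager. For each $\a<\k$ one of these sets is
co-meager. By Lemma~\ref{lem:graph}(2), $h$ maps a co-meager set into a single component
of $\GG$. This set meets at most $\k$ classes of $E_0$, so it has size at most $\k$ and is
meager, a contradiction.
\end{proof}

\begin{Lemma}\label{lem:power}
If some twin relation is continuously reducible to an equivalence relation $E$, then
$\Etw\le_cE^\k$.
\end{Lemma}
\begin{proof}
Let $f$ be the reduction. It suffices to find $\k$ continuous homomorphisms from $\Etw$ to
$E$ such that any two $\Etw$-inequivalent points have inequivalent images under one of them.

For each $\a<\k$ and each component $K$ of $\GG_\a$, send $(i,x)$ to one of two fixed
inequivalent points, according to whether $x\rest\a\in K$. By Lemma~\ref{lem:graph}(2),
these homomorphisms separate all points that are not linked.

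Next we construct, for each $t\in2^{<\k}$, a homomorphism $f_t$ which separates $(0,x)$
from $(1,x)$ exactly when $x\in N_t$. Define $r\colon2^{<\k}\to2^{<\k}$ by recursion, with
$r(\varnothing)=\varnothing$ and unions at limits. Let $u\in2^\a$. If
$t\not\subseteq s_\a$, put $r(u\cat i)=r(u)\cat0$. If $t\subseteq s_\a$, choose $w_\a$,
not depending on $u$, such that $r(s_\a)\cat w_\a$ is some $s_\b$, and put
$r(u\cat i)=r(u)\cat w_\a\cat i$. The induced map $r\colon2^\k\to2^\k$ is continuous. An
edge of level $\a$ has both ends in $N_t$ if and only if $t\subseteq s_\a$. So $r$ sends
the edges inside $N_t$ to edges, and it identifies the ends of every other edge.

Let $\d$ be the length of $t$. For $x\notin N_t$ put $\varepsilon(x)=1$ if there is a path
from $x\rest\d$ to $t$ whose last edge points to $t$, and $\varepsilon(x)=0$ otherwise.
Define
$$f_t(i,x)=\begin{cases}f(i,r(x))&\text{if }x\in N_t,\\
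f(\varepsilon(x),r(x))&\text{if }x\notin N_t.\end{cases}$$
Let $(x,y)\in\GG$. If both ends are in $N_t$, then $(r(x),r(y))\in\GG$, so
$f_t(0,x)Ef_t(1,y)$. Otherwise $r(x)=r(y)$. Moreover $\varepsilon(x)=\varepsilon(y)$ if
neither end is in $N_t$, while $\varepsilon(x)=1$ if only $y$ is, and $\varepsilon(y)=0$ if
only $x$ is. In these cases $f_t(0,x)=f_t(1,y)$. So $f_t$ is as required.

Now let $v,w$ be linked and $\Etw$-inequivalent. A shortest walk between them uses at least
one twin pair, say over $x$, and uses none twice. Choose $t\subset x$ such that the other
twin pairs of the walk lie over points outside $N_t$. Then the $E$-class of the value of
$f_t$ changes exactly once along the walk, so $f_t$ separates $v$ from $w$.
\end{proof}

From now on we work in $W$.

\begin{Lemma}\label{lem:nocol}
$\GG$ has no definable colouring. No twin relation is definably reducible to equality of
sets of ordinals.
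\end{Lemma}
\begin{proof}
Let $c$ be a definable colouring, and absorb the parameters. In the forcing $2^{<\k}$ with
generic point $\dot x$, there are $t$ and $\xi$ with $t\Vdash^*c(\dot x)=\xi$. Take
$s_\a\supseteq t$ and a good $x\supset s_\a\cat0$. Changing coordinate $\a$ gives a generic
$y$ with $V[y]=V[x]$, so $y$ is good. Both ends of the edge $(x,y)$ have colour $\xi$, a
contradiction. The second statement follows by $(*)$.
\end{proof}

\begin{Def}
Let $\k<\nu<\l$, let $\s\in V$ be a nice $\LL_\nu$-name for an element of $2^\k$, and let
$p\in\LL_\nu$. The corresponding \emph{cell} is
$$B(\nu,\s,p)=\{\s^g\mid g\subset\LL_\nu\text{ is good and }p\in g\}.$$
\end{Def}

By Remark~\ref{rem:facts}, the cells are non-empty, are uniformly $V$-definable, and cover
$2^\k$. Furthermore:
\begin{enumerate}
\item[(C)] If $X$ is $V$-definable, $g\subset\LL_\nu$ is good and $\s^g\in X$, then
$B(\nu,\s,p)\subseteq X$ for some $p\in g$.
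\end{enumerate}

We now describe the forcing which adds the homomorphism of Theorem~\ref{thm:G0}. Fix in $V$
an order $P=\LL_\nu$, a condition $p_*\in P$, and for each $p\le p_*$ a correspondence
$Q^p$ over $P$ whose two projections take all their values below $p$. Regard $2^{<\k}$ as
the disjoint union of the digraphs $\GG_\d$, $\d<\k$. For an edge $e$ and $\a$ above its
level, $e\rest\a$ is the edge $(e_0\rest\a,e_1\rest\a)$.

\begin{Def}
A condition of $\FF$ consists of a labelled forest $T^f$ and an element $f\in A(T^f)$ such
that:
\begin{enumerate}
\item $T^f\subset2^{<\k}$ has size $<\k$, is a union of components, and is closed under
initial segments;
\item every label is one of the $Q^p$, and edges of the same level have the same label;
\item $f(v)\le f(v\rest\a)\le p_*$ for vertices $v$, and $f(e)\le f(e\rest\a)$ for edges $e$
and $\a$ above the level of $e$.
\end{enumerate}
Conditions are ordered by extension: a stronger condition keeps all old labels and values.
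\end{Def}

The order $\FF$ is small and closed, and its infima are unions.

\begin{Lemma}\label{lem:extend}
Let $f\in\FF$ and let $K$ be a component of $\GG_\d$, $\d<\k$, disjoint from $T^f$. Assume
that the proper initial segments of some, hence every, vertex of $K$ lie in $T^f$.
\begin{enumerate}
\item If $\d$ is a limit, then $f^-(v)=\inf_{\a<\d}f(v\rest\a)$ and
$f^-(e)=\inf_{\a<\d}f(e\rest\a)$ define an element of $A(K)$, and $f\cup a$ is a condition
for every $a\le f^-$ in $A(K)$.
\item In all cases $f$ has an extension with forest $T^f\cup K$.
\end{enumerate}
Consequently $\{f\mid u\in T^f\}$ is dense for every $u\in2^{<\k}$.
\end{Lemma}
\begin{proof}
(1) Each edge of $K$ has a restriction in $T^f$, which determines its label. We have
$f^-\in A(K)$ because the projections are continuous.

(2) If $\d=0$, use the value $p_*$. Let $\d=\a+1$ and let $K'$ be the component of
$\GG_\a$ below $K$. If $s_\a\notin K'$, then $K$ is a copy of $K'$, and we copy the values.
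Otherwise $K$ consists of two copies of $K'$ joined by the edge $(s_\a\cat0,s_\a\cat1)$.
As this edge is not in $T^f$, no edge of level $\a$ has been labelled yet. Label it by
$Q^p$, where $p=f(s_\a)$, and pick $q\in Q^p$. Put the values of $f\rest K'$ on both
copies. Since $\pi_0(q),\pi_1(q)\le p$, two applications of Lemma~\ref{lem:amalg}(2), one
at each end of the new edge, give an element of $A(K)$ below all these values.

For the last statement add the components of the initial segments of $u$ in turn, taking
unions at limits.
\end{proof}

Let $\Phi$ be the union of a good filter on $\FF$. It is defined on all of $2^{<\k}$, and it
labels the edges of $\GG$ according to their levels. Call a non-empty finite set
$Z\subset2^\k$ \emph{convex} if it contains the path between any two of its members that
are connected. For all large $\a$, restriction is an isomorphism of labelled forests from
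$Z$ onto $Z\rest\a=\{x\rest\a\mid x\in Z\}$. We use these isomorphisms to regard $A(Z)$ as
an order in $V$. The values of $\Phi$ on the forests $Z\rest\a$ form a decreasing sequence
in $A(Z)$. Let $k_Z$ be the filter it generates.

\begin{Lemma}\label{lem:good}
For every convex $Z\in W$ the filter $k_Z$ is good.
\end{Lemma}
\begin{proof}
Write $W=V[\Phi][H]$ with $H\subset\LL$ generic, and take $\theta$ with
$Z\in V[\Phi][H_\theta]$. Let $h$ be the good filter on $\FF\times\LL_\theta$ given by
$\Phi$ and $H_\theta$. Let $\dot x_j$, $j<n$, name the elements $x_j$ of $Z$. Choose $\a_0$
such that connected members of $Z$ agree on $[\a_0,\k)$, and the restrictions to $\a_0$ of
the other pairs are not connected. Choose $r_0\in h$ which forces this, decides
$Z\rest\a_0$, and has $Z\rest\a_0$ in its forest.

Let $D$ be the set of $r=(f,p)\le r_0$ such that for some limit ordinal $\d$
\begin{enumerate}
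\item[(i)] $r$ decides each $\dot x_j\rest\d$, say as $u_j$;
\item[(ii)] $T^f\subset2^{<\d}$, and $T^f$ contains all proper initial segments of the $u_j$.
\end{enumerate}
By (ii), $\d=\d(r)$ is determined by $r$. The set $D$ is closed under unions of decreasing
sequences of length $<\k$, and the value of $\d$ at such a union is the supremum of the
earlier values. It is also dense below $r_0$. Indeed, given a condition, take an ordinal
above the lengths of all its vertices, decide the $\dot x_j$ up to that ordinal, and add
the decided sequences to the forest by Lemma~\ref{lem:extend}. Repeat this $\omega$ times
and take the union. Thus $h\cap D$ is a good filter on $D$.

Let $r\in D$. By the choice of $r_0$, the labelled forest $\{u_j\mid j<n\}$ is a copy of
$Z$, and its components are subtrees of \emph{distinct} components $K$ of $\GG_\d$. Each of
these $K$ satisfies the hypothesis of Lemma~\ref{lem:extend}(1). Let $\rho(r)\in A(Z)$ be
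the restriction of $f^-$ to this copy of $Z$. The map $\rho$ preserves order and infima.

Let $b\le\rho(r)$. For each $K$ as above, Lemma~\ref{lem:amalg}(1) gives $a_K\le f^-$ in
$A(K)$ which lies below $b$ on the corresponding subtree. Adjoin all $a_K$ to $f$, and
extend the resulting condition to some $r'\in D$. Then $r'\le r$ and $\rho(r')\le b$. So
$\rho$ is a continuous projection, and $\rho(h\cap D)$ is good by Lemma~\ref{lem:proj}.

For $r\in h\cap D$ and $\a_0\le\a<\d(r)$, the condition $\rho(r)$ lies below the value of
$\Phi$ on $Z\rest\a$ and above its value on $Z\rest\d(r)$. These $\d(r)$ are unbounded in
$\k$, so $\rho(h\cap D)=k_Z$.
\end{proof}

\subsection{Proofs of the Dichotomies}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:G0}]
Continuous maps are definable, so (a) and (b) exclude each other by Lemma~\ref{lem:nocol}.
Absorb the parameters of $R$ and of the given relations. Suppose that every point lies in
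an $R$-independent cell. Well-order the triples $(\nu,\s,p)$ in $V$, and colour each point
by the least index of such a cell. This gives (a).

Otherwise the set of points lying in no independent cell is non-empty and $V$-definable.
By (C) it contains a cell $B(\nu,\s,p_*)$. Let $P=\LL_\nu$ and $p\le p_*$. The cell
$B(\nu,\s,p)$ is not independent, so there are good $g_0,g_1$ containing $p$ with
$\s^{g_0}R\s^{g_1}$. Take $Q$ and $k$ from Lemma~\ref{lem:corr}. Restricting $Q$ below a
suitable member of $k$, we obtain a correspondence $Q^p$ whose projections take their values
below $p$, and all of whose conditions $q$ satisfy
$$q\Vdash^*\s^{\pi_0(\dot k)}\,R\,\s^{\pi_1(\dot k)}.\eqno(**)$$
These requirements are expressed in $V$, so we can choose $\la Q^p\mid p\le p_*\ra$ in $V$.
Let $\FF$ and $\Phi$ be as above. For $x\in2^\k$ the filter $g_x=k_{\{x\}}\subset P$ is
good by Lemma~\ref{lem:good}. Define
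$$\varphi(x)=\s^{g_x}.$$

For each $\b<\k$ some $\Phi(x\rest\a)$ decides $\s\rest\b$, and this condition belongs to
$g_y$ for all $y\in N_{x\rest\a}$. So $\varphi$ is continuous. If $(x,y)\in\GG$ has label
$Q^p$, then $A(\{x,y\})$ is a copy of $Q^p$, and $k_{\{x,y\}}$ is a good filter on it with
projections $g_x$ and $g_y$. By $(**)$ we have $\varphi(x)R\varphi(y)$.

Let $S$ be one of the given relations, and suppose $\varphi(x)S\varphi(y)$. Let $Z$ be the
path from $x$ to $y$ if there is one, and $Z=\{x,y\}$ otherwise. Since $k_Z$ is good, for
all large $\a$ the value of $\Phi$ on $Z\rest\a$ forces, in the sense of $\Vdash^*$, that
the interpretations of $\s$ at the vertices $x$ and $y$ are $S$-related. Fix such an $\a$,
large enough to serve as $\a_0$ in the proof of Lemma~\ref{lem:good}. In the connected
case, form $Z'$ by replacing the common tail on $[\a,\k)$ by any other. In the other case
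let $Z'=\{x',y'\}$ for any $x'\in N_{x\rest\a}$ and $y'\in N_{y\rest\a}$. Then $Z'$ is
convex, $A(Z')=A(Z)$, and the good filter $k_{Z'}$ contains the same condition. So the
points of $Z'$ corresponding to $x,y$ have $S$-related images, which proves locality.
\end{proof}

Let $E$ be a definable equivalence relation on $2^\k$ and $Y$ a definable set of
$E$-inequivalent pairs. Define a digraph $R_Y$ on $(2^\k)^2$ by
$$(y_0,y_1)\,R_Y\,(y_0',y_1')\iff\text{both pairs are in }Y\text{ and }y_0Ey_1'.$$

\begin{Lemma}\label{lem:twin}
If $R_Y$ has no definable colouring, then there is a continuous reduction $f$ of a twin
relation to $E$ such that $(f(0,x),f(1,x))\in Y$ for all $x$.
\end{Lemma}
\begin{proof}
Apply Theorem~\ref{thm:G0} to $R_Y$ and the four relations $y_iEy'_j$, obtaining
$\varphi=(\varphi_0,\varphi_1)$. Put $f(i,x)=\varphi_i(x)$, and let $F$ be the preimage of
$E$ under $f\times f$. Since $\varphi$ is a homomorphism, $\Etw\subseteq F$. Every $x$ lies
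on an edge of level $0$, so $\varphi(x)\in Y$, and $F$ contains no twin pair.

Suppose that $(i,x)F(j,y)$ and $x,y$ are not connected. By locality some set
$\{i\}\times N_t$ lies in one $F$-class. Take an edge $(x',x'')$ inside $N_t$. If $i=0$,
then $(0,x'')F(0,x')F(1,x'')$. If $i=1$, then $(0,x')F(1,x'')F(1,x')$. Either way $F$
contains a twin pair, a contradiction. This proves (T1), and (T2) follows from locality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GE}]
If $U$ definably reduces $E$ to equality of sets of ordinals, then
$\la x_i\ra_{i<\k}\mapsto\{\k\cdot\xi+i\mid i<\k,\ \xi\in U(x_i)\}$ does the same for
$E^\k$. So (a) and (b) exclude each other by Lemma~\ref{lem:nocol}. Let $Y$ be the set of
all inequivalent pairs. If $R_Y$ has no definable colouring, then a twin relation
continuously reduces to $E$ by Lemma~\ref{lem:twin}, and any such reduction gives (b) by
Lemma~\ref{lem:power}. It remains to derive (a) from a definable colouring $c$ of $R_Y$.

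Absorb the parameters. Given $x$, let $(\nu,\s)$ be least, in a well-order fixed in $V$,
such that $B(\nu,\s,\varnothing)$ meets the class $[x]_E$. Put
$$U(x)=\{(\nu,\s,p)\mid p\in\LL_\nu\text{ and }B(\nu,\s,p)\text{ meets }[x]_E\}.$$
This map is definable and constant on classes.

Let $x,y$ be inequivalent. Let $X$ be the union of the classes $[x']_E$ over all
$(x',y')\in Y$ of colour $c(x,y)$. Then $X$ is $V$-definable and contains $[x]_E$. It is
disjoint from $[y]_E$, since $x'Ey$ would give $(x',y')R_Y(x,y)$. Take a good $g$ with
$\s^g\in[x]_E$. By (C) there is $p\in g$ with $B(\nu,\s,p)\subseteq X$. Then
$(\nu,\s,p)\in U(x)\setminus U(y)$. So $U$ reduces $E$ to equality.

Finally we code its values. If $\l=\k^+$, fix in $V$ an injection of the pairs $(\nu,\s)$
into $2^\k$ and enumerations of all $\LL_\nu$ in type $\k$. Then $U(x)$ is coded by two
subsets of $\k$, hence by one. If $\l$ is inaccessible, fix in $V$ an injection of the
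triples $(\nu,\s,p)$ into $\l$. It sends $U(x)$ to a bounded subset of $\l=(\k^+)^W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Silver}]
Apply Theorem~\ref{thm:G0} to the complement of $E$, with $E$ as the given relation. In
case (b), $\varphi$ maps no $N_t$ into a single class, since $N_t$ contains an edge. By
locality, points that are not connected have inequivalent images. With $\hat x$ as in
Lemma~\ref{lem:between}, the map $x\mapsto\varphi(\hat x)$ reduces $\id$ to $E$.

In case (a) each colour class lies inside an $E$-class. After absorbing the parameters,
every $E$-class is therefore $V$-definable, and contains a cell by (C). Up to this point we
have recovered the dichotomy of \cite{ST}. We now use that $E$ is Borel to show that there
are at most $\k$ classes.

A \emph{code} is either some $s\in2^{<\k}$ or a sequence $\la c_i\ra_{i<\k}$ of codes. The
former has rank $0$ and stands for $N_s$. The latter has rank
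$\sup_i(\operatorname{rank}(c_i)+1)$ and stands for the complement of the union of the sets
coded by the $c_i$. Membership in a coded set is absolute between $W$ and the intermediate
models which contain the code. The $E$-classes are sections of one Borel set, so there is
$\gamma<\l$ such that all of them have codes of rank below $\gamma$.

In $V$ define
\begin{align*}
\tp_0(\nu,\s,p)&=\{s\in2^{<\k}\mid p\Vdash s\subset\s\},\\
\tp_\a(\nu,\s,p)&=\big\la\{\tp_\b(\nu,\s,q)\mid q\le p\}\ \big|\ \b<\a\big\ra\qquad(\a>0).
\end{align*}
Call $\la\tp_\a(\nu,\s,p)\ra_{\a<\gamma}$ the \emph{type} of the triple. Since $\l$ is
inaccessible, induction on $\a<\l$ shows that $\tp_\a$ takes fewer than $\l$ values. So
there are fewer than $\l$ types, and in $W$ there are at most $\k$.

Let $M=V[G_\theta]$ and let $c\in M$ be a code of rank $\a$. Whether $p$ forces over $M$
that $\s$ belongs to the set coded by $c$ depends only on $c$ and $\tp_\a(\nu,\s,p)$. This
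is clear for $\a=0$. For $c=\la c_i\ra$, the statement is forced by $p$ if and only if no
$q\le p$ forces the corresponding statement for any $c_i$, so induction applies.

Suppose that classes $C$ and $C'$ contain cells $B(\nu,\s,p)$ and $B(\nu',\s',p')$ whose
triples have the same type. Choose $M=V[G_\theta]$ containing a code for $C$ of rank below
$\gamma$. By Remark~\ref{rem:facts}(2) over $M$, every $q\le p$ belongs to a filter $g$
which is good over $M$. Then $G_\theta\times g$ is good over $V$, and so is $g$ by
Lemma~\ref{lem:proj}. Hence $\s^g\in C$. It follows that $p$ forces over $M$ that
$\s\in C$. By equality of types, $p'$ forces over $M$ that $\s'\in C$. A filter $g'$
containing $p'$ and good over $M$ now gives $(\s')^{g'}\in C\cap C'$, so $C=C'$. Thus there
are no more classes than types.
\end{proof}

\section{On the Sharpness of Theorem \ref{thm:GE}}\label{sec:sharp}

The relations $F_p$ introduced after Definition~\ref{def:twin} are pairwise incomparable,
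and each is minimal among the relations that are not definably smooth.

\begin{Thm}\label{thm:minimal}
In the Cohen model, let $E$ be a definable equivalence relation which is not definably
smooth and is definably reducible to $F_p$. Then $F_p\le_cE$, and $E$ is not definably
reducible to $F_q$ for any other prime $q$.
\end{Thm}
\begin{proof}
Let $h$ be the reduction and $Y$ the set of inequivalent pairs. By the proof of
Theorem~\ref{thm:GE}, $R_Y$ has no definable colouring. Let $Y_0$ consist of the pairs
whose $h$-images are not linked. For $0<m<p$ let $Y_m$ consist of the pairs $(y_0,y_1)$
with linked images and $d(h(y_0),h(y_1))\equiv m\pmod p$. These sets partition $Y$.

The digraph $R_{Y_0}$ has a definable colouring. Namely, if $h(y_j)=(i_j,x_j)$, take the
least $\a$ such that $x_0\rest\a$ and $x_1\rest\a$ are not connected, and colour $(y_0,y_1)$
by $\a$ and the component of $x_0\rest\a$. As the partition is finite, some $R_{Y_m}$ with
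$m>0$ has no definable colouring. Let $f$ be the reduction of a twin relation $F$ given by
Lemma~\ref{lem:twin} for $Y_m$. For twin pairs and edge pairs $(v,w)$, the points
$hf(v),hf(w)$ are linked and
$$d(hf(v),hf(w))\equiv m\cdot d(v,w)\pmod p.$$
By additivity this holds for all linked $v,w$. Since $hf$ reduces $F$ to $F_p$, we get
$F=F_p$.

If $E$ were also definably reducible to $F_q$, we could partition $Y_m$ again in the same
way before applying Lemma~\ref{lem:twin}, and get $F_p=F=F_q$. But $F_p\ne F_q$: a directed
path $x_0,\dots,x_p$ in $\GG$ has $d((0,x_p),(0,x_0))=p$.
\end{proof}

In particular $\Etw$ reduces to at most one $F_p$, so $E^\k$ cannot be replaced by $E$ in
Theorem~\ref{thm:GE}(b). Nor can the twin relations in that theorem be replaced by a finite
list. For coset relations, however, one relation suffices. This covers $E_0$, equality
modulo the non-stationary ideal, and all the relations $E_S$ of \cite{Kul}.

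\begin{Thm}
In the Cohen model, let $H$ be a definable subgroup of $2^\k$ under addition modulo $2$,
and let $E$ be its coset relation. If $H$ is topologically closed, then $E\le_c\id$.
Otherwise $F_2\le_cE$.
\end{Thm}
\begin{proof}
If $H$ is closed, send $x$ to the sequence of the cosets of $x\rest\a$ modulo
$\{h\rest\a\mid h\in H\}$, $\a<\k$. Otherwise take $z\notin H$ and $h_\a\in H$ with
$h_\a\rest\a=z\rest\a$ for $\a<\k$, and let $Y=\{(x,x+z)\mid x\in2^\k\}$.

Suppose that $R_Y$ has a definable colouring. Absorb its parameters, together with $z$ and
$\la h_\a\ra_{\a<\k}$. Take a good $x$ for the forcing $2^{<\k}$ and $\a$ such that
$x\rest\a$ decides the colour of $(x,x+z)$ in the sense of $\Vdash^*$. The point
$y=x+z+h_\a$ is good and extends $x\rest\a$, so $(y,y+z)$ has the same colour. But
$(x,x+z)R_Y(y,y+z)$, a contradiction.

Let $f$ be the reduction of a twin relation $F$ given by Lemma~\ref{lem:twin}. For linked
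$v,w$ we have $f(v)+f(w)\in H+d(v,w)z$, because this holds for twin pairs and edge pairs.
Hence $F=F_2$.
\end{proof}

Finally, alternative (a) cannot be strengthened to Borel reducibility in any model, even
when $E$ is Borel.

\begin{Thm}[ZFC]
There is a Borel equivalence relation $E$ such that $E\not\le_B\id$ and
$\Etw\not\le_cE^\k$.
\end{Thm}
\begin{proof}
We use $\Sigma^1_1$-absoluteness for ${<}\k$-closed forcing \cite[Section~7]{Luc} in the
following form: a Borel code for the empty set still codes the empty set after such
forcing. In particular, a Borel reduction between Borel equivalence relations remains a
reduction.

Let $e\subseteq\k^2$ and $m,n<\k$. Say that $(e,m,n)$ \emph{represents} $(a,b)$ if
$a\subseteq\k$, $b\subseteq\Po(\k)$, and for some limit $\gamma>\k$ there is an isomorphism
from $(\k,e)$ to $(L_\gamma[a],\in)$ sending $m$ to $a$ and $n$ to $b$. Two triples are
$E$-equivalent if they represent the same pair, or if neither represents a pair. This
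relation is Borel. Indeed, well-foundedness of $e$ is a closed condition because
$\operatorname{cf}\k>\omega$, first-order satisfaction is Borel, and for each $\a\le\k$ it
is a Borel condition that a given element collapses to $\a$. The same Borel code works in
all the models considered below.

Suppose that $f$ is a Borel reduction of $E$ to $\id$. Choose $a\subseteq\k$ such that
$L[a]$ contains an enumeration of $2^{<\k}$ in type $\k$ and codes for $E$ and $f$. Then $f$
is a reduction in $L[a]$. Work in $L[a]$ and force with $\Col(\k,\k^{++})$. In the extension
$f$ is still a reduction, and $(a,b)$ is represented for every $b\subseteq\Po(\k)$ of the
ground model. Send $b$ to the value of $f$ at the representatives of $(a,b)$. By
homogeneity this map belongs to $L[a]$. There it is an injection of $\Po(\Po(\k))$ into
$2^\k$, which is impossible.

Suppose that $\Etw\le_cE^\k$. Then the Cohen model over $V$ has a Borel reduction of $\Etw$
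to $E^\k$. But $E$ is definably reducible to equality of sets of ordinals: record $a$ and
the position of $b$ in the canonical well-order of $L[a]$. The same then holds for $E^\k$
and for $\Etw$, contradicting Lemma~\ref{lem:nocol}.
\end{proof}

We have not determined how many twin relations are needed in Theorem~\ref{thm:GE}.

\begin{Question}
In the Cohen model, is there a countable family of twin relations such that every twin
relation lies above one of them under $\le_B$?
\end{Question}

\end{document}
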